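\documentclass[preprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage{mathrsfs}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=red]{hyperref}

\begin{document}

\title{\bf Including covariance and backreaction in the localization mechanism of gauge fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A gauge field can be trapped on a five-dimensional domain wall, but according to recent no-go results the usual mechanisms conflict with the Einstein equations once the zero mode gravitates. We give a covariant and gauge-invariant Lagrangian, with no fields besides the vectors and those that form the wall, for which every four-dimensional Einstein--Yang--Mills solution lifts to an exact five-dimensional solution. This holds for any compact gauge group and any smooth monotonic wall that localizes gravity. We find all the parity-even couplings to the wall scalar and its gradient, quadratic in the field strength, that have this property. The simplest ones are superluminal. Ours has real and causal characteristic speeds for any magnetic field and for electric fields below a local bound, which no Lagrangian with first derivatives can improve. The effective theory has a Maxwell term and a Stueckelberg tower. We compute the leading correction to the electrostatic potential on any asymptotically AdS$_5$ wall, and show that it is exponentially small when the bound is uniform in the bulk.
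\end{abstract}

\maketitle

\section{Introduction}

A domain wall in a five-dimensional warped spacetime can support four-dimensional gravity even if the extra dimension is not compact \cite{RS,Gremm1,DeWolfe,Csaki}. The massless graviton is more than a solution of the linearized equations: the flat metric of the wall may be replaced by any Ricci-flat one, and the result solves the full theory \cite{CHR}. One would like electromagnetism to emerge in the same way. However, a minimally coupled vector field does not even have a normalizable zero mode \cite{Bajc}.

Normalizability has been obtained by adding mass terms \cite{GN,Alencar14} or by modifying the kinetic term \cite{DGS,KT}. Our starting point is the work of Guerrero and Rodriguez \cite{GR}, who gave a gauge-invariant extension of the massive model of Ghoroku and Nakamura \cite{GN}. On the geometry
\begin{equation}\label{flat}
ds^2=e^{2a(z)}\left(\eta_{\mu\nu}dx^\mu dx^\nu+dz^2\right),
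\end{equation}
and after a rescaling of the vector field, their Lagrangian reads
\begin{equation}\label{LGR}
\frac{{\mathscr L}}{\sqrt{-g}}=-\frac{1}{4{\cal Q}^2}\,e^{(2\kappa-1)a(z)}F_{ab}F^{ab}.
\end{equation}
Latin indices refer to the bulk and Greek indices to the wall. The model gives a Maxwell field, a tower of Stueckelberg fields and a correction of order $1/r^{2\kappa}$ to the electrostatic potential. It is not covariant, and a covariant version without new fields was left open in \cite{GR}. As long as the vector is a test field, this can be achieved by coupling it to the wall scalar \cite{Ohta,Chumbes} or to the curvature \cite{Germani,ZhaoXie,Zhao23}.

Backreaction is a harder problem. Duff and Liu \cite{DuffLiu} pointed out that a normalizable zero mode need not solve the five-dimensional Einstein equations. In that case it excites other bulk fields, and the four-dimensional theory is at best approximate. Freitas, Alencar and Landim \cite{Freitas} showed that the components along the wall force the coupling in (\ref{LGR}) to be $e^{2a}$, that is, $\kappa=3/2$. The remaining components lead to a set of local sum rules, which were found to exclude both minimally and non-minimally coupled Maxwell fields \cite{NoGo24,NoGo26}. The only vector theory to survive that analysis has ${\mathscr L}\propto\sqrt{F_{ab}F^{ab}}$, and it has no static, spherical, purely electric solution \cite{Dyonic}.

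Exact embeddings of Einstein--Maxwell theory are known in other settings. L\"u and Pope \cite{LuPope} obtained one on a thin wall from the massive two-forms of gauged supergravity. There the photon does not come from a bulk gauge potential. Yang--Mills fields appear, along with a scalar sector, in the related reductions of \cite{LiuLuPope}. Cisterna, Henr\'iquez-B\'aez, Mora and Sanhueza \cite{Cisterna} obtained one on unwarped product spaces, where nothing is localized, by coupling $F_{ab}F^{ab}$ to the squared field strength of an additional field.

Here we use the device of \cite{Cisterna}, with the wall scalar in the role of the additional field, to construct a localized gauge field whose backreaction is exact. This evades the no-go results of \cite{NoGo24,NoGo26}. We then determine which of the consistent couplings propagate causally, and calculate the effective theory. To our knowledge, this is the first exact embedding of Einstein--Maxwell or Einstein--Yang--Mills theory in a smooth domain wall with a normalizable gauge field.

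\section{Including covariance and backreaction}

The wall is generated by
\begin{equation}\label{Lg}
\frac{{\mathscr L}_g}{\sqrt{-g}}=\frac12R-\frac12X-V(\phi),\qquad X=\nabla^a\phi\nabla_a\phi .
\end{equation}
For the metric (\ref{flat}) the field equations are
\begin{equation}\label{bg}
\phi'^2=3\left(a'^2-a''\right),\qquad V=-\frac32\left(3a'^2+a''\right)e^{-2a},
\end{equation}
with a prime denoting $\partial_z$. We take any smooth solution on $-\infty<z<\infty$, normalized by $a(0)=0$, that is monotonic and localizes gravity:
\begin{equation}\label{hyp}
\phi'>0,\qquad I=\int_{-\infty}^{\infty}e^{3a}dz<\infty .
\end{equation}
Since $\phi(z)$ is invertible, two positive functions are defined on its range by
\begin{equation}\label{OmX}
\Omega(\phi(z))=e^{a(z)},\qquad X_0(\phi(z))=e^{-2a(z)}\phi'(z)^2 .
\end{equation}
In terms of the superpotential \cite{DeWolfe}, $V=\frac12W_\phi^2-\frac23W^2$, they are $X_0=W_\phi^2$ and $\Omega=\exp(-\frac13\int W\,d\phi/W_\phi)$.

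Let $F_{ab}$ be the field strength of a compact gauge group. Gauge indices are contracted with a positive invariant product and are not displayed. We propose
\begin{equation}\label{LA}
\frac{{\mathscr L}_A}{\sqrt{-g}}=-\frac{\Omega(\phi)^2}{8{\cal Q}^2}\left[F_{ab}F^{ab}+\frac{H_{abc}H^{abc}}{3X_0(\phi)}\right],
\end{equation}
where
\begin{equation}
H_{abc}=F_{bc}\nabla_a\phi+F_{ca}\nabla_b\phi+F_{ab}\nabla_c\phi .
\end{equation}
This Lagrangian is covariant and gauge invariant, and its field equations are of second order. The second term, the square of $d\phi\wedge F$, is of the type used in quasitopological electromagnetism \cite{QTE}. The stress tensor of (\ref{LA}) is a positive combination of those of a two-form and a three-form. It therefore obeys the dominant energy condition for every configuration, as happens in the Skyrme model \cite{Gibbons}.

Now let the zero modes have finite amplitude,
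\begin{equation}\label{ansatz}
ds^2=e^{2a(z)}\left(\hat g_{\mu\nu}(x)dx^\mu dx^\nu+dz^2\right),\quad \phi=\phi(z),\quad A_\mu=\hat A_\mu(x),\quad A_z=0 ,
\end{equation}
with $a$ and $\phi$ still given by (\ref{bg}). Our main result is the following. \emph{The configuration (\ref{ansatz}) solves all the field equations of ${\mathscr L}_g+{\mathscr L}_A$ if and only if}
\begin{equation}\label{EYM}
\hat G_{\mu\nu}=\frac{t_{\mu\nu}}{{\cal Q}^2},\qquad \hat D_\mu\hat F^{\mu\nu}=0,\qquad
t_{\mu\nu}\equiv\hat F_{\mu\rho}\hat F_\nu{}^\rho-\frac14\hat g_{\mu\nu}\hat F^2 .
\end{equation}
Hatted quantities are formed with $\hat g_{\mu\nu}$, and $\hat F^2=\hat F_{\mu\nu}\hat F^{\mu\nu}$. These are the Einstein--Yang--Mills equations. Integrating the action over $z$ gives the finite couplings
\begin{equation}\label{couplings}
8\pi G_N=1/I,\qquad e_4^2={\cal Q}^2/I ,
\end{equation}
whose ratio agrees with (\ref{EYM}).

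We prove this for a whole class of models, which also shows how much freedom there is. The most general parity-even Lagrangian quadratic in $F_{ab}$ and built with $g_{ab}$, $\phi$ and $\nabla_a\phi$ is
\begin{equation}\label{Lgen}
\frac{{\mathscr L}}{\sqrt{-g}}=-\frac14f(\phi,X)F^2+\frac12h(\phi,X)\,F_{ac}F_b{}^c\,\nabla^a\phi\nabla^b\phi ,
\end{equation}
where $F^2=F_{ab}F^{ab}$ and we assume $f>0$. Since $H_{abc}H^{abc}=3XF^2-6F_{ac}F_b{}^c\nabla^a\phi\nabla^b\phi$, the model (\ref{LA}) corresponds to
\begin{equation}\label{fh}
f=\frac{\Omega^2}{2{\cal Q}^2}\left(1+\frac{X}{X_0}\right),\qquad h=\frac{\Omega^2}{2{\cal Q}^2X_0}.
\end{equation}
\emph{If (\ref{Lgen}) admits even one solution (\ref{ansatz}) with $\hat F^2\not\equiv0$, then along the wall profile}
\begin{equation}\label{cond}
f=\frac{e^{2a}}{{\cal Q}^2},\qquad 2Xf_X=f
\end{equation}
\emph{for some constant ${\cal Q}$. Conversely, under (\ref{cond}) the field equations for (\ref{ansatz}) are equivalent to (\ref{EYM}).} The subscripts $X$ and $\phi$ denote partial derivatives.

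To see this, note first that the term with $h$ is quadratic in $F_{ab}\nabla^b\phi$, which vanishes on (\ref{ansatz}). It therefore contributes to none of the equations. The other term has the stress tensor
\begin{equation}
T_{ab}=f\left(F_{ac}F_b{}^c-\frac14g_{ab}F^2\right)+\frac12f_XF^2\,\nabla_a\phi\nabla_b\phi ,
\end{equation}
and the Einstein tensor of (\ref{ansatz}) is
\begin{equation}\label{Gab}
G_{\mu\nu}=\hat G_{\mu\nu}+3\left(a''+a'^2\right)\hat g_{\mu\nu},\qquad G_{zz}=6a'^2-\frac12\hat R,\qquad G_{\mu z}=0 .
\end{equation}
By (\ref{bg}), the terms with derivatives of $a$ cancel against the stress tensor of (\ref{Lg}). The $\mu z$ equations are trivial. With $F^2=e^{-4a}\hat F^2$ and $\phi'^2=e^{2a}X$, the others become
\begin{equation}\label{Ein}
\hat G_{\mu\nu}=e^{-2a}f\,t_{\mu\nu},\qquad -\frac12\hat R=\frac14e^{-2a}\left(2Xf_X-f\right)\hat F^2 .
\end{equation}
At a point where $\hat F^2\neq0$ the energy density of $t_{\mu\nu}$ is positive, so the first equation requires $e^{-2a}f$ to be constant. Its trace gives $\hat R=0$, and the second equation then requires $2Xf_X=f$. Conversely, under (\ref{cond}) the system (\ref{Ein}) reduces to the first equation of (\ref{EYM}).

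The gauge field equation is $D_a(fF^{ab})=0$. Its $z$ component is trivial, and the others are $e^{-4a}f\hat D_\mu\hat F^{\mu\nu}=0$. There remains the scalar equation,
\begin{equation}
\nabla_a\left[\left(1+\frac12f_XF^2\right)\nabla^a\phi\right]-V_\phi-\frac14f_\phi F^2=0 .
\end{equation}
The part without $F^2$ does not involve $\hat g_{\mu\nu}$ and vanishes as it does on the flat wall. Write a dot for $e^{-a}\partial_z$, so that $X=\dot\phi^2$. The rest is
\begin{equation}\label{rest}
\frac14e^{-4a}\hat F^2\left[\left(2f_X\dot\phi\right)^{\displaystyle\cdot}-f_\phi\right].
\end{equation}
Using the second condition in (\ref{cond}) twice,
\begin{equation}
\left(2f_X\dot\phi\right)^{\displaystyle\cdot}=\left(f/\dot\phi\right)^{\displaystyle\cdot}=f_\phi+\left(2Xf_X-f\right)\frac{\ddot\phi}{\dot\phi^2}=f_\phi ,
\end{equation}
so (\ref{rest}) vanishes. Finally, (\ref{fh}) satisfies (\ref{cond}) at $X=X_0$, which completes the proof.

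The first condition in (\ref{cond}) is that of \cite{Freitas}. The second cannot hold if $f$ depends only on $\phi$, in agreement with \cite{NoGo24,NoGo26}. This excludes the direct covariant version of (\ref{LGR}), $f=\Omega^{2\kappa-1}/{\cal Q}^2$, for every $\kappa$. When it does hold, the dependence of $X$ on $g^{zz}$ cancels the pressure of the gauge field across the wall. Then $T_{\mu\nu}$ is independent of $z$ and $T_{\mu z}=T_{zz}=T^\mu{}_\mu=0$, so all the local sum rules are satisfied. For a constant warp factor, the combination $1+X/X_0$ is the one found in \cite{Cisterna}. If we keep $f$ from (\ref{fh}) and set $h=0$, we obtain a consistent covariant theory that reduces on the wall to (\ref{LGR}) with $\kappa=3/2$. The reason for preferring (\ref{LA}) is causality, as shown in Sec.~\ref{bulk}.

Charged scalars $\Phi$, with any invariant potential $U$, can be included through
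\begin{equation}\label{Higgs}
\frac{{\mathscr L}_\Phi}{\sqrt{-g}}=-\frac12D_a\Phi D^a\Phi-\frac{1}{2\Omega^2}\left(3-\frac{X}{X_0}\right)U(\Phi).
\end{equation}
For $\Phi=\Phi(x)$, the $\mu\nu$ components of its stress tensor are the four-dimensional ones. The $zz$ component is $-\frac12(\hat D\Phi)^2-2U$, half the four-dimensional trace, which is what (\ref{Gab}) requires. Multiplied by $\sqrt{-g}$, the equations for $\Phi$ and $A_\mu$ are the four-dimensional ones times $e^{3a}$. The equation for $\phi$ then follows from the Bianchi identity, because $\phi'\neq0$. Thus Einstein--Yang--Mills--Higgs solutions also lift exactly. We leave out (\ref{Higgs}) from now on.

Two known walls will serve as examples. The first is asymptotically AdS$_5$ \cite{Gremm1},
\begin{equation}\label{wall1}
e^{a}=\left(1+\alpha^2z^2\right)^{-1/2},\quad \phi=\sqrt3\arctan\alpha z,\quad \Omega=\cos\frac{\phi}{\sqrt3},\quad X_0=3\alpha^2\Omega^2 ,
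\end{equation}
and makes the coefficient of $H_{abc}H^{abc}$ in (\ref{LA}) a constant. The second is singular at $|z|=\infty$ \cite{Gremm2},
\begin{equation}\label{wall2}
e^{a}=\operatorname{sech}\alpha z,\quad \phi=\sqrt3\,\alpha z,\quad \Omega=\operatorname{sech}\frac{\phi}{\sqrt3},\quad X_0=3\alpha^2\Omega^{-2}.
\end{equation}
In both cases (\ref{LA}) is analytic for all real $\phi$. On these walls, as on any other satisfying (\ref{hyp}), the Kerr--Newman and Majumdar--Papapetrou spacetimes give exact charged black strings. The static, spherical one is
\begin{equation}\label{RN}
d\hat s^2=-N\,dt^2+\frac{dr^2}{N}+r^2ds^2_{S^2},\quad N=\left(1-\frac{r_+}{r}\right)\left(1-\frac{r_-}{r}\right),\quad \hat A=\frac{{\cal Q}\sqrt{2r_+r_-}}{r}\,dt .
\end{equation}

\subsection{In the bulk}\label{bulk}

Because $f_X\neq0$, a background gauge field mixes the fluctuations of $A_a$ and $\phi$ at the order of two derivatives. Such mixings can produce superluminal signals \cite{Adams}. Consider any model that satisfies (\ref{cond}), and define on the wall
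\begin{equation}
\epsilon(z)=Xh/f .
\end{equation}
When $\hat F_{\mu\nu}=0$, the vector waves move along $z$ with speed $\sqrt{1-\epsilon}$, so we assume $\epsilon<1$. The model (\ref{LA}) has $\epsilon=1/2$. We establish three facts about the solutions (\ref{ansatz}).

(i) \emph{Where $\epsilon<1/2$, every sufficiently weak nonzero gauge field supports a superluminal mode.} This includes all the models with $h=0$.

(ii) \emph{For (\ref{LA}), all characteristic speeds are real and at most that of light wherever}
\begin{equation}\label{bound}
\hat E^2<2{\cal Q}^2\phi'(z)^2 ,
\end{equation}
\emph{whatever the magnetic field.} Here $\hat E$ is the electric field in an orthonormal frame of $\hat g_{\mu\nu}$, and the speeds are measured in the same frame.

(iii) \emph{For a purely electric Abelian field, (\ref{bound}) cannot be improved by any covariant matter Lagrangian built from $g_{ab}$, $\phi$, $\nabla_a\phi$ and $F_{ab}$ that admits the solution (\ref{ansatz}), (\ref{EYM}).}

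The matter Lagrangian contains no derivatives of the metric. Hence, in harmonic gauge, the principal symbol is block diagonal, and the metric block gives the light cone. For the matter block, fix a point and an orthonormal frame containing $n_a=\nabla_a\phi/\sqrt X$. Take a wave covector $k_a$ with components $(\omega,\vec k,k_n)$ and set
\begin{equation}
\nabla_a\delta\phi=\sqrt X\,k_a\xi,\qquad \delta F_{ab}=k_a\beta_b-k_b\beta_a,\qquad u_a=F_{ab}k^b .
\end{equation}
Then $u\cdot k=u\cdot n=0$, and
\begin{align}
\delta X&=2Xk_n\xi+Xk^2\xi^2,\nonumber\\
\delta (F^2)&=-4u\cdot\beta+2\left[k^2\beta^2-(k\cdot\beta)^2\right],\\
\delta(F_{ab}\nabla^b\phi)&=\sqrt X\left(k_a\beta_n-k_n\beta_a+u_a\xi\right)+\dots ,\nonumber
\end{align}
where the last line is needed only to first order. Inserting these into (\ref{Lg}) and (\ref{Lgen}), and using $2Xf_X=f$, the quadratic terms are
\begin{equation}\label{quad}
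-\frac{2{\mathscr L}^{(2)}}{\sqrt{-g}}=S\xi^2-2(1-\epsilon)fk_n\,\xi\,u\cdot\beta+f\left[\Gamma\,\gamma^{ab}\beta_a\beta_b-\left(\gamma^{ab}k_a\beta_b\right)^2\right],
\end{equation}
with $\gamma^{ab}=g^{ab}-\epsilon n^an^b$ and
\begin{equation}
\Gamma=k^2-\epsilon k_n^2,\quad S=Zk^2+Mk_n^2-\epsilon fu^2,\quad Z=X+\frac14fF^2,\quad M=X^2f_{XX}F^2 .
\end{equation}

A gauge-fixing term removes the last square in (\ref{quad}). For a gauge group of dimension $d$, the determinant of the resulting form is proportional to $\Gamma^{5d-1}P$, where
\begin{equation}\label{P}
P=S\Gamma-(1-\epsilon)^2fk_n^2u^2=\left(Zk^2+Mk_n^2\right)\Gamma-fu^2\left[\epsilon k^2+(1-2\epsilon)k_n^2\right].
\end{equation}
A root of $P$ with $\Gamma\neq0$ has $\xi\neq0$ and $\beta_a\propto u_a$. It obeys the gauge condition $\gamma^{ab}k_a\beta_b=0$ and is a physical mode.

To prove (i), let $E$ and $B$ be the electric and magnetic fields in the five-dimensional frame. For null $k$ with $k_n=0$, the average of $u^2$ over directions is $\frac23\omega^2(E^2+B^2)$, so $u^2>0$ for one of them. Tilt this covector along the light cone so that $k_n$ is small and nonzero. For $\epsilon<1/2$,
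\begin{equation}
P\big|_{k^2=0}=-k_n^2\left[(1-2\epsilon)fu^2+\epsilon Mk_n^2\right]<0 .
\end{equation}
As $\omega\to\infty$ at fixed $(\vec k,k_n)$, we have $P\sim(Z+\epsilon fE^2)\omega^4$, which is positive for weak fields. Hence $P$ has a real root with $\omega^2>\vec k^2+k_n^2$.

To prove (ii), note that (\ref{LA}) has $\epsilon=1/2$ and $M=0$, so (\ref{P}) factorizes:
\begin{equation}
P=k^2\,\Sigma,\qquad \Sigma=Z\Gamma-\frac12fu^2,\qquad Z=X+\frac12f\left(B^2-E^2\right).
\end{equation}
The roots of $k^2$ and $\Gamma$ are real and causal. Since $fE^2=e^{-2a}\hat E^2/{\cal Q}^2$, condition (\ref{bound}) reads $X>\frac12fE^2$, and it implies $Z>0$. The factor $\Sigma$ is quadratic in $\omega$, with leading coefficient $-(X+\frac12fB^2)<0$. At $\omega=0$ we have $u^2=|\vec k\times\vec B|^2-(\vec k\cdot\vec E)^2\le B^2\vec k^2$. Thus, for $(\vec k,k_n)\neq0$,
\begin{equation}
\Sigma\big|_{\omega=0}\ge\left(X-\frac12fE^2\right)\vec k^2+\frac12Zk_n^2>0 .
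\end{equation}
On the light cone $u^2\ge0$, because $u$ is orthogonal to a null vector, and so
\begin{equation}
\Sigma\big|_{k^2=0}=-\frac12Zk_n^2-\frac12fu^2\le0 .
\end{equation}
Therefore $\Sigma$ has one positive and one negative root, both with $\omega^2\le\vec k^2+k_n^2$.

To prove (iii), let the electric field point along $x^1$, so that $F_{ab}$ has no components in the space spanned by $(x^2,x^3,n)$. Vary $\nabla_i\phi$ and $g^{ij}$ within this space, at fixed $\phi$ and $F_{ab}$. By covariance, the total matter Lagrangian divided by $\sqrt{-g}$ is then a function $\ell(X)$ alone, and $T_{ij}=-2\ell_X\nabla_i\phi\nabla_j\phi+\ell g_{ij}$. The Einstein equations, with (\ref{bg}), (\ref{EYM}) and (\ref{Gab}), fix the orthonormal components:
\begin{equation}
-2X\ell_X=G_{nn}-G_{22}=e^{-2a}\left(\phi'^2-\frac{\hat E^2}{2{\cal Q}^2}\right).
\end{equation}
A fluctuation of $\phi$ along $x^2$ has the gradient term $\ell_X(\partial_2\delta\phi)^2$. This has the wrong sign once $\hat E^2>2{\cal Q}^2\phi'^2$, whatever the Lagrangian.

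The reach of (\ref{bound}) depends on the wall. Purely magnetic solutions satisfy it everywhere. If
\begin{equation}\label{sigma}
\sigma=\inf_z\phi'(z)>0 ,
\end{equation}
it holds throughout the bulk for all $\hat E^2<2{\cal Q}^2\sigma^2$. For instance, on the wall (\ref{wall2}) it holds in the entire exterior of (\ref{RN}) as soon as $\sqrt3\,\alpha r_+>1$. An asymptotically AdS$_5$ wall has $\sigma=0$, and a purely electric field violates the bound far enough from the core. On (\ref{wall1}), for $\hat E^2=2{\cal Q}^2/L^2$, this happens at $1+\alpha^2z^2\ge\sqrt3\,\alpha L$. For a curvature radius $L\gg1/\alpha$, that region carries a fraction close to $1/(2\sqrt3\,\alpha L)$ of the norm $I$.

\subsection{On the wall}

We turn to small fluctuations of the flat wall. At this order the vectors do not mix with the metric or the scalar, and each generator behaves as an Abelian field. With indices contracted by $\eta_{\mu\nu}$, (\ref{LA}) becomes
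\begin{equation}\label{Lquad}
{\mathscr L}_A=-\frac{w}{4{\cal Q}^2}\left(F_{\mu\nu}F^{\mu\nu}+F_{\mu z}F^\mu{}_z\right),\qquad w=e^{3a}.
\end{equation}
As in \cite{GR}, introduce regulating boundaries at $\pm z_r$ and the orthonormal modes
\begin{equation}
\boldsymbol Q\boldsymbol Q^+\psi_n=m_n^2\psi_n,\qquad \boldsymbol Q^+\psi_n\big|_{\pm z_r}=0,\qquad \varphi_n=\boldsymbol Q^+\psi_n/m_n\quad(n\neq0),
\end{equation}
where $\boldsymbol Q=\partial_z+\frac32a'$, $\boldsymbol Q^+=-\partial_z+\frac32a'$ and $\psi_0\propto\sqrt w$. This is also the eigenvalue problem of the graviton \cite{DeWolfe,Csaki}. Expand
\begin{equation}
A_\mu=\frac{{\cal Q}}{\sqrt w}\sum_nb^n_\mu(x)\psi_n,\qquad A_z=\frac{\sqrt2\,{\cal Q}}{\sqrt w}\sum_{n\neq0}b^n_z(x)\varphi_n .
\end{equation}
Using $(\psi_n/\sqrt w)'=-m_n\varphi_n/\sqrt w$ and integrating over $z$,
\begin{equation}\label{L4}
{\mathscr L}^{(4)}_A=-\frac14\sum_n\left(\partial_\mu b^n_\nu-\partial_\nu b^n_\mu\right)^2-\frac12\sum_{n\neq0}\left(\frac{m_n}{\sqrt2}\,b^n_\mu+\partial_\mu b^n_z\right)^2 .
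\end{equation}
This is invariant under $\delta b_\mu^n=\partial_\mu\lambda_n$, $\delta b_z^n=-m_n\lambda_n/\sqrt2$. The Maxwell and Stueckelberg structure of \cite{GR} is preserved, and the masses are now those of the gravitons divided by $\sqrt2$.

Next remove the regulators and place two static test charges at $z=0$. Let $d\rho(m)$ be the spectral measure of $\boldsymbol Q\boldsymbol Q^+$ at $z=0$, the continuum version of the weights $|\psi_n(0)|^2$. The zero mode has weight $1/I$. Adding the Yukawa potentials of (\ref{L4}),
\begin{equation}\label{U}
{\mathscr U}(r)=\frac{e_4^2\,q_1q_2}{4\pi r}\left[1+\Delta(r)\right],\qquad \Delta(r)=I\int_{m>0}e^{-mr/\sqrt2}\,d\rho(m).
\end{equation}

Suppose first that (\ref{sigma}) holds. The nonzero spectrum of $\boldsymbol Q\boldsymbol Q^+$ is that of $\boldsymbol Q^+\boldsymbol Q$, and by (\ref{bg})
\begin{equation}
\boldsymbol Q^+\boldsymbol Q=-\partial_z^2+\frac34a'^2+\frac12\phi'^2\ \ge\ \frac12\sigma^2 .
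\end{equation}
All the masses in the tower are then at least $\sigma/2$, and
\begin{equation}\label{gap}
\Delta(r)=O\left(e^{-\sigma r/2}\right).
\end{equation}
The condition that makes (\ref{bound}) uniform thus also makes the correction exponentially small.

Suppose instead that the wall joins two AdS$_5$ spaces, $e^{-a}\sim\alpha_\pm|z|$ as $z\to\pm\infty$. Then, for any thickness and without reflection symmetry,
\begin{equation}\label{Delta}
\Delta(r)=\frac{\alpha_+^{-3}+\alpha_-^{-3}}{2I\,r^2}+o(r^{-2}).
\end{equation}
The power is the one familiar from the graviton \cite{RS,Csaki}, and agrees with the estimate of \cite{GR} for $\kappa=3/2$.

To derive the coefficient, let $G_p(z)$ be the solution of $p^2wG_p-(wG_p')'=\delta(z)$ that is square integrable with weight $w$. Write $G_p=G_p(0)\chi$. For $z>0$ we have $w\chi\chi'=-\int_z^\infty w(\chi'^2+p^2\chi^2)<0$, so $0<\chi\le1$. The flux $w\chi'$ is monotonic, and it tends to zero because $\chi$ is bounded. Therefore
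\begin{equation}\label{flux}
-w\chi'=p^2\int_z^\infty w\chi\,dz ,\qquad 0\le1-\chi\le\min\left\{1,\ c\,p^2(1+z^2)\right\},
\end{equation}
with $c$ independent of $p$, and likewise for $z<0$. The jump at the origin gives $1/G_p(0)=p^2\int w\chi\,dz\sim Ip^2$ as $p\to0$. Parseval's identity for the part of $G_p$ orthogonal to the constants is
\begin{equation}\label{Pars}
\int_{m>0}\frac{d\rho}{(p^2+m^2)^2}=G_p(0)^2\left[\int w(1-\chi)^2dz-\frac1I\left(\int w(1-\chi)\,dz\right)^2\right].
\end{equation}

By (\ref{flux}), the last term in the bracket is $O(p^4\ln^2p)$, and the region $|z|<1$ contributes $O(p^4)$ to the first. In the remaining region put $x=p|z|$. Then $p^{-3}w\to(\alpha_\pm x)^{-3}$, and (\ref{flux}) bounds $\chi$ and $d\chi/dx$ on compact subsets of $x>0$. Every limit of $\chi$ as $p\to0$ is a bounded solution of $\partial_x(x^{-3}\partial_x\Psi)=x^{-3}\Psi$ with $\Psi(0)=1$. Hence $\chi\to\Psi=\frac12x^2K_2(x)$, where $K_\nu$ is the modified Bessel function. The equation for $\Psi$ and the Bessel recurrences give
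\begin{align}
\int_\eta^\infty\frac{(1-\Psi)^2}{x^3}dx&=\frac1{2\eta^2}-\frac{K_1}{\eta}+\frac{\eta^2}{8}\left(K_1K_3-K_2^2\right)\nonumber\\
&=\frac12\left(\frac1\eta-K_1\right)^2+\frac{\eta^2}{8}\left(K_1^2-K_0^2\right)\ \longrightarrow\ \frac18\qquad(\eta\to0),
\end{align}
with $K_\nu=K_\nu(\eta)$. Moreover, $p^{-3}w(1-\chi)^2$ is bounded by a constant times $x^{-3}\min\{1,x^4\}$. By dominated convergence, (\ref{Pars}) becomes
\begin{equation}\label{Stielt}
\int_{m>0}\frac{d\rho}{(p^2+m^2)^2}\sim\frac{C}{2p^2},\qquad C=\frac{\alpha_+^{-3}+\alpha_-^{-3}}{4I^2}.
\end{equation}

The last step is Karamata's argument. Replacing $p$ by $p\sqrt s$ in (\ref{Stielt}) shows that
\begin{equation}\label{Kar}
\lim_{p\to0}\frac1{p^2}\int_{m>0}\theta(m/p)\,d\rho(m)=C\int_0^\infty\theta(x)\,x\,dx
\end{equation}
for $\theta=(s+x^2)^{-2}$ and every $s>0$. Because of the case $s=1$, the set of functions obeying (\ref{Kar}) is closed under uniform limits of $(1+x^2)^2\theta$. With $\tau=1/(1+x^2)$ we have $(1+x^2)^2(s+x^2)^{-2}=[1+(s-1)\tau]^{-2}$, whose derivatives at $s=1$ give all the powers of $\tau$. By the Weierstrass theorem, (\ref{Kar}) holds whenever $(1+x^2)^2\theta$ is continuous on $0\le\tau\le1$. Taking $\theta=e^{-x}$ and $p=\sqrt2/r$ gives $\Delta\sim2IC/r^2$, which is (\ref{Delta}).

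For the wall (\ref{wall1}), $I=2/\alpha$ and $\Delta\sim1/(2\alpha^2r^2)$. For a symmetric wall of vanishing thickness, $I\to1/\alpha$ and $\Delta\sim1/(\alpha^2r^2)$. As a check, in this limit the same measure, with the graviton masses $m$ and the spin-two factor $4/3$, gives the known correction $2/(3\alpha^2r^2)$ to Newton's law \cite{GT}.

\section{Conclusions and comments}

The Lagrangian (\ref{LA}) localizes gauge fields covariantly and without new fields, as was sought in \cite{GR}, and it remains consistent beyond the test field approximation. Its zero modes obey the four-dimensional Einstein--Yang--Mills equations exactly, for any compact group and on any wall satisfying (\ref{hyp}). The local sum rules of \cite{NoGo24,NoGo26} therefore constrain the coupling of a bulk Maxwell field, but do not exclude it.

Within the class (\ref{Lgen}), consistency fixes $\kappa=3/2$ and requires a coupling to $\nabla\phi$. Causality then limits the speed of the vector waves across the wall to $1/\sqrt2$. The model (\ref{LA}) attains both this limit and the optimal electric bound (\ref{bound}). Once the wall is chosen, its only parameter is the gauge coupling, and the correction to Coulomb's law is given by (\ref{gap}) or (\ref{Delta}).

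These results are classical, and they have limitations. The functions in (\ref{LA}) are tuned to the wall. By (\ref{cond}) this is unavoidable in the class considered, but we know of no symmetry that protects the tuning. As in (\ref{LGR}), the local gauge coupling grows away from the core. The curvature of a generic solution (\ref{ansatz}) diverges as $|z|\to\infty$, as it does in \cite{CHR,LuPope}, and on AdS$_5$ walls the electric solutions should be trusted only where (\ref{bound}) holds. Finally, Sec.~\ref{bulk} concerns characteristic speeds. It does not address long-wavelength instabilities of the Gregory--Laflamme type \cite{GL}, which remain to be studied for the strings (\ref{RN}).

\end{document}
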